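\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathcal{N}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{Mixed Linear Layouts of Planar Graphs Need Four Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-stack $q$-queue layout orders the vertices of a graph and distributes its edges over $s$ pages without crossings and $q$ pages without nestings. The mixed page number of the graph is the least possible value of $s+q$. Heath and Rosenberg [SIAM J.\ Comput.\ 1992] conjectured that it is at most~2 for planar graphs. Since the counterexample of Pupyrev [GD 2017], the maximum has been known to be 3 or~4. We prove that it is~4, by showing that neither two stacks with one queue nor one stack with two queues suffice. The second combination fails already for bipartite planar graphs, which strengthens both lower bounds of F\"orster et al.\ [WADS 2023]. It also fails for 2-trees, which answers a question of Angelini et al.\ [Theor.\ Comput.\ Sci.\ 2022].
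\end{abstract}

\section{Introduction}

A \emph{linear layout} places the vertices of a graph on a line and assigns each edge to a \emph{page}. A page is either a \emph{stack}, in which edges may not cross, or a \emph{queue}, in which edges may not nest. Heath and Rosenberg~\cite{HR} proposed to use both kinds of pages with one vertex order. The least total number of pages needed for a graph is its \emph{mixed page number}. Mixing can save pages: $K_6$ needs three stacks or three queues, yet it fits into one stack and one queue~\cite{ABGKP22}.

How many pages do planar graphs need? Four stacks always suffice~\cite{Y89}. Three stacks do not~\cite{BKKPRU,Y20}, and neither do three queues~\cite{ABGKP20}. A bounded number of queues is enough~\cite{DJMMUW}; a recent preprint gives 33 for planar graphs and 22 for bipartite planar graphs~\cite{P26}. Heath and Rosenberg~\cite{HR} conjectured that mixing does much better, namely that one stack and one queue suffice for every planar graph. Pupyrev~\cite{P17} found a counterexample. Further counterexamples were found among 2-trees by Angelini, Bekos, Kindermann and Mchedlidze~\cite{ABKM}, and among bipartite planar graphs by F\"orster, Kaufmann, Merker, Pupyrev and Raftopoulou~\cite{FKMPR}. All of these concern layouts with two pages. To our knowledge, neither of the two mixed combinations with three pages had been excluded.

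\paragraph{Results.}
We determine the mixed page number of planar graphs. In the worst case, queues do not save a single page.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
The maximum mixed page number of a planar graph is exactly $4$.
\end{restatable}

Given the results above, this requires two new lower bounds. The first holds for planar graphs of small treewidth.

\begin{restatable}{theorem}{thmTwoOne}\label{thm:21}
Some planar graph of treewidth at most $3$ has no $2$-stack $1$-queue layout.
\end{restatable}

The second holds even for bipartite planar graphs, although these always fit into two stacks~\cite{FOP}.

\begin{restatable}{theorem}{thmOneTwo}\label{thm:12}
Some $2$-degenerate bipartite planar graph has no $1$-stack $2$-queue layout.
\end{restatable}

F\"orster et al.~\cite{FKMPR} showed that such graphs can fail to have a 2-queue layout and can fail to have a 1-stack 1-queue layout. Theorem~\ref{thm:12} implies both statements. They also asked for the least $q$ such that one stack and $q$ queues suffice for all bipartite planar graphs. We do not determine this number, but Theorem~\ref{thm:12} shows that it is at least~3.

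For 2-trees we obtain a complete classification. In particular, we answer the question of Angelini et al.~\cite{ABKM} whether one stack and two queues suffice.

\begin{restatable}{theorem}{thmTrees}\label{thm:2trees}
All $2$-trees have $s$-stack $q$-queue layouts if and only if $s\ge2$ or $q\ge3$.
\end{restatable}

The three lower bounds share one tool. We glue many copies of a graph together at two vertices and use Ramsey's theorem to find copies that are laid out alike. The way in which these copies interleave divides a single copy into intervals, which we call blocks. Each block is adjacent to only a few others, and most of the argument takes place at the level of blocks. Gluing many gadgets at two vertices is common in such lower bounds~\cite{ABKM,BKKPRU,FKMPR,Y20}. The use of Ramsey arguments on whole copies, with each vertex labeled by the direction in which its copies appear, follows Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW}. None of our proofs uses a computer.

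\paragraph{Outline.}
Section~\ref{sec:prelim} introduces block layouts. Section~\ref{sec:21} proves Theorem~\ref{thm:21}. Section~\ref{sec:12} proves Theorem~\ref{thm:12}, deduces Theorem~\ref{thm:main}, and then treats 2-trees. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

\paragraph{Linear layouts.}
Let $\prec$ be a linear order of the vertices of a graph, read from left to right. If $a\prec b\prec c\prec d$, then edges $ac$ and $bd$ \emph{cross}, and an edge $ad$ \emph{nests} an edge $bc$. An \emph{$s$-stack $q$-queue layout}, or \emph{$(s,q)$-layout}, consists of such an order and a partition of the edges into $s$ stacks and $q$ queues. Pages may be empty. A \emph{$k$-rainbow} is a set of $k$ pairwise nested edges; it does not fit into fewer than $k$ queues.

We need two facts about a single stack.

\begin{observation}\label{obs:stack}
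Consider only the edges of one stack.
\begin{enumerate}
\item If $t$ and $t'$ are common neighbors of $z$ and $z'$, then exactly one of them, say $t$, lies between $z$ and $z'$. Every neighbor of $t$ other than $z,z',t'$ also lies between $z$ and $z'$. In particular, two vertices have at most two common neighbors.
\item Let $z_1\prec z_2\prec z_3$ be neighbors of $x$ on the same side of $x$. Every connected subgraph that contains $z_2$ and avoids $x,z_1,z_3$ lies between $z_1$ and $z_3$.
\end{enumerate}
\end{observation}

\begin{proof}
Put the vertices on a circle. In (i), the crossing-free cycle $z,t,z',t'$ is a convex quadrilateral in which $t$ and $t'$ are opposite corners. An edge from $t$ to any further vertex on the arc of $t'$ crosses $zt'$ or $z't'$. In (ii), an edge of the subgraph that leaves the interval crosses $xz_1$ or $xz_3$.
\end{proof}

\paragraph{Infinite graphs.}
We work with countable graphs, which saves us from tracking constants. By K\H{o}nig's lemma, a countable graph has an $(s,q)$-layout if all of its finite subgraphs have one. So it suffices to exclude layouts of countable graphs whose finite subgraphs have the required properties.

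A \emph{rooted graph} is a countable graph $H$ with two non-adjacent \emph{roots} $u$ and $v$. We obtain $H^\omega$ from disjoint copies $H^1,H^2,\dots$ of $H$ by identifying all copies of $u$ and identifying all copies of $v$. The copy in $H^i$ of a vertex, vertex set or subgraph is marked by the superscript $i$.

\subsection{Block Layouts}

Take an $(s,q)$-layout of a rooted graph $H$ and a partition of its vertices into intervals, called \emph{blocks}. We require that each root is a block by itself. The other blocks are \emph{ordinary}, and each of them has a \emph{sign}, $+$ or $-$. An edge with both ends in one block is an \emph{inner edge} of that block. Two distinct blocks are \emph{adjacent} if some edge joins them, and the edges between them form a \emph{bundle}.

We call this an \emph{$(s,q)$-block layout} if every ordinary block $A$ satisfies the following.
\begin{enumerate}[label=(B\arabic*)]
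\item A bundle between $A$ and an ordinary block uses only queues if the two signs are equal, and only stacks if they differ.
\item No stack is used by two bundles at $A$.
\item No queue is used by two bundles that leave $A$ on the same side.
\item A queue used by a bundle at $A$ contains no inner edge of $A$.
\end{enumerate}
Thus an ordinary block has at most $s+2q$ bundles. The conditions are preserved when we reverse the order or pass to a subgraph that contains the roots.

\begin{lemma}\label{lem:ramsey}
Given an $(s,q)$-layout of $H^\omega$, there is an $(s,q)$-block layout of $H$ with the following property. For every finite subgraph $F$ of $H$ there are indices $i,j,k$ such that, in the given layout,
\begin{enumerate}
\item every edge of $F^i$, $F^j$ and $F^k$ is on the page that it has in the block layout, and
\item for all vertices $x,y,z$ of $F$ in a common ordinary block, $y^j$ lies between $x^i$ and $z^k$.
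\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite subgraphs that contain the roots and have union $H$. For each $n$, color a pair of indices $i<j$ by the vertex order and the page assignment of $F_n^i\cup F_n^j$. There are finitely many colors. By Ramsey's theorem there are infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that all pairs in $I_n$ have the same color in the $n$th coloring.

Fix $n$ and use only indices from $I_n$. All copies of $F_n$ have the same layout, and we give this layout to $F_n$. A non-root vertex $x$ gets the sign $+$ if $x^i\prec x^j$ for all $i<j$, and the sign $-$ otherwise. Call two distinct vertices \emph{separated} if all copies of one precede all copies of the other. Each root is separated from every other vertex.

Suppose that $x$ and $y$ are distinct and not separated, say with $x^i\prec y^i$ for all $i$. Then $y^i\prec x^j$ for some $i\ne j$. Since all pairs have the same color, the inequalities
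\[
x^i\prec y^i\prec x^j\prec y^j
\]
hold either for all $i<j$ or for all $i>j$. In particular, $x$ and $y$ have the same sign. If $y$ and a third vertex $z$ are not separated either, then for $i<j<k$ the vertex $y^j$ lies between $x^i$ and $z^k$, and also between $z^i$ and $x^k$, in the same direction. So $x$ and $z$ are not separated.

Hence being equal or not separated is an equivalence relation, and we take its classes as the blocks. The copies $A^i$ of an ordinary block $A$ follow one another, in increasing or decreasing order of $i$ according to the sign. For $x,y\in A$, some copy of $y$ lies between two copies of $x$. Therefore, for distinct blocks $A$ and $B$, all copies of $A$ precede all copies of $B$ or conversely. In particular, the blocks are intervals.

We now check the four conditions, using indices $i<j<k$.
\begin{enumerate}[label=(B\arabic*)]
\item Two copies of an edge between ordinary blocks cross if the signs are equal, and nest if they differ.
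\item Let $ab$ and $a'c$ be edges of distinct bundles with $a,a'\in A$. On a circle, the chord $a'^jc^j$ separates $a^i$ from $a^k$, but it does not separate $b^i$ from $b^k$. So it crosses $a^ib^i$ or $a^kb^k$.
\item Let $ab$ and $a'c$ be as before, with $a,a'\prec b\prec c$. A copy of $a'c$ that starts in an earlier copy of $A$ nests a copy of $ab$ that starts in a later one. The other side is symmetric.
\item If $ab$ is an edge of a bundle at $A$, then $a^ib^i$ or $a^kb^k$ nests all inner edges of $A^j$.
\end{enumerate}
The order, pages, blocks and signs are read off from the common color, and $I_{n+1}\subseteq I_n$. So the block layout of $F_{n+1}$ extends that of $F_n$, and their union is a block layout of $H$. For $F\subseteq F_n$, any three indices $i<j<k$ in $I_n$ satisfy (i) and (ii).
\end{proof}

An ordinary block is \emph{busy} if one of its bundles uses a queue. By (B4), the inner edges of a busy block use at most $q-1$ queues. A bundle between two ordinary blocks is \emph{narrow} if it uses a single page, and \emph{wide} otherwise.

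A \emph{spider} consists of three paths of length two that share only an end, the \emph{center}. The next observation applies in particular to narrow bundles. It is a form of the familiar fact that crossing-free two-layer drawings are caterpillar forests~\cite{HS}.

\begin{observation}\label{obs:narrow}
The edges of one page between two blocks contain no $4$-cycle and no spider.
\end{observation}

\begin{proof}
A 4-cycle between two blocks contains a crossing pair and a nested pair. In a spider with center $x$, let $z_1\prec z_2\prec z_3$ be the neighbors of $x$. The second edge at $z_2$ forms a crossing pair with one of $xz_1,xz_3$ and a nested pair with the other.
\end{proof}

\section{Two Stacks and One Queue}\label{sec:21}

A \emph{gadget} on two vertices $x,y$ consists of four new vertices. Its two \emph{main vertices} are adjacent to each other and to both $x$ and $y$. Its two \emph{side vertices} are adjacent to both main vertices; one of them is also adjacent to $x$, and the other to $y$.

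To define a rooted graph $K$, start with one gadget on the roots $u,v$. Denote its main vertices by $z,z'$ and its side vertices by $p,p'$, where $p$ is adjacent to $u$. Then, in infinitely many rounds, put infinitely many gadgets on the ends of each edge created in the previous round.

The graph $K-\{u,v\}$ is connected. For every edge $xy$ of $K$, the gadgets on $xy$ and everything built on them form a copy of $K^\omega$ with roots $x,y$. A gadget together with the edge $xy$ is a planar 3-tree. Gluing along edges preserves planarity and treewidth, so every finite subgraph of $K^\omega$ is planar and has treewidth at most~3.

\thmTwoOne*

We show that $K^\omega$ has no $(2,1)$-layout. Call a block layout of $K$ \emph{plain} if it has only one ordinary block, all edges at $u$ are in one stack, and all edges at $v$ are in another. The plan is to prove that all $(2,1)$-block layouts of $K$ are plain, and then to find one plain layout underneath a queue edge of another.

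\begin{claim}\label{cl:plain}
Consider a $(2,q)$-block layout of $K$, say with $z\prec z'$. If the block of $z$ or the block of $z'$ is not busy, then the layout is plain. In a plain layout,
\begin{enumerate}
\item no stack edge of $K-\{u,v\}$ has $z$ or $z'$ strictly between its ends, and
\item some queue edge $ab$ satisfies $a\preceq z\prec z'\preceq b$.
\end{enumerate}
\end{claim}

\begin{proof}
The block in question has bundles to both roots. If it is not busy, then by (B2) these bundles use one stack each, and the block has no further bundle. As $K-\{u,v\}$ is connected, the layout is plain.

An edge of $K-\{u,v\}$ that passes over $z$ crosses both $uz$ and $vz$, and likewise for $z'$. This proves (i). If $p$ or $p'$ is not between $z$ and $z'$, then its edge to the farther of $z,z'$ passes over the nearer one. By (i), this edge satisfies (ii). Otherwise $zz'$ crosses both $up$ and $vp'$, so $zz'$ satisfies (ii).
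\end{proof}

For $q=0$ no block is busy and (ii) is impossible. By Lemma~\ref{lem:ramsey}, $K^\omega$ therefore has no 2-stack layout. From now on, all block layouts in this section have two stacks and one queue. By (B1), a wide bundle then uses both stacks and joins blocks of opposite signs.

\begin{claim}\label{cl:closure}
A busy block with an inner edge has a wide bundle. No wide bundle joins two busy blocks.
\end{claim}

\begin{proof}
Suppose otherwise. Let $M$ be a busy block with an inner edge and no wide bundle, or the union of two busy blocks joined by a wide bundle. Then $M$ contains an edge, and all edges within $M$ are stack edges.

In the second case, all other bundles at the two blocks use only the queue. As the two signs differ, no ordinary block is adjacent to both. So in either case, the edges from $M$ to an adjacent ordinary block $C$ outside $M$ form a single narrow bundle. There are finitely many such blocks $C$.

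Let $xy$ be an edge within $M$. Each $C$ contains at most one main vertex of a gadget on $xy$, since two would give a 4-cycle. So all but finitely many gadgets on $xy$ have both main vertices in $M$. Among these gadgets, at most two have their side vertex at $x$ in $C$, since three would give a spider with center $x$. The same holds for $y$.

Thus infinitely many gadgets on $xy$ lie entirely in $M$. Repeating the argument for their edges yields a copy of $K^\omega$ in $M$. This copy is laid out in two stacks, a contradiction.
\end{proof}

\begin{claim}\label{cl:dichotomy}
If a block layout of $K$ is not plain, then all edges at the roots are queue edges, and all neighbors of the roots lie in one busy block.
\end{claim}

\begin{proof}
By Claim~\ref{cl:plain}, the blocks $Z$ of $z$ and $Z'$ of $z'$ are busy. Suppose first that neither has an inner edge. Then $Z\ne Z'$. The block $Z$ has bundles to $u$, $v$ and $Z'$, and at most one more.

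The vertices $p,p'$ and the main vertices of a gadget on $zz'$ are adjacent to both $z$ and $z'$. They lie outside $Z\cup Z'$, and hence all in one block $C$. This block has an inner edge, and it has four bundles, to $u$, $v$, $Z$ and $Z'$. By (B2) and (B3), it is busy and has no wide bundle. This contradicts Claim~\ref{cl:closure}.

So we may assume that $Z$ has an inner edge. By Claim~\ref{cl:closure}, a wide bundle joins $Z$ to a block $D$ that is not busy. Then $D$ has no other bundle. The bundles from $Z$ to the roots use only the queue, one on each side, so $Z$ has no further bundle either. By connectivity, $Z$ and $D$ are the only ordinary blocks, and all neighbors of the roots lie in $Z$.
\end{proof}

\begin{claim}\label{cl:allplain}
Every block layout of $K$ is plain.
\end{claim}

\begin{proof}
Take a block layout that is not plain, and consider the copy of $K^\omega$ on the edge $uz$. Let $w$ be any common neighbor of $u$ and $z$ in this copy. By Claim~\ref{cl:dichotomy}, $uw$ is a queue edge, and $zw$ is an inner edge of a busy block and thus a stack edge.

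Now apply Lemma~\ref{lem:ramsey} to the layout of this copy. By Claim~\ref{cl:dichotomy}, the edges at the roots of the resulting block layout are all stack edges or all queue edges. By Lemma~\ref{lem:ramsey}(i), there is then a vertex $w$ for which $uw$ and $zw$ are of the same kind, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:21}]
Suppose that $K^\omega$ has a $(2,1)$-layout. Then $K$ has a plain block layout $L$, with a queue edge $ab$ as in Claim~\ref{cl:plain}(ii).

The graph $K-\{u,v\}$ contains a copy of $K^\omega$. So we can choose a finite subgraph $F$ of $K$, containing the edges $uz$ and $vz$, such that $F-\{u,v\}$ has no 2-stack layout.

Apply Lemma~\ref{lem:ramsey} to the layout that $L$ induces on the copy of $K^\omega$ on the edge $zz'$. The resulting block layout is plain by Claim~\ref{cl:allplain}. Let $F^i,F^j,F^k$ be the copies of $F$ given by the lemma. Each of $F^i$ and $F^k$ has a vertex that is joined to both $z$ and $z'$ by stack edges. By Claim~\ref{cl:plain}(i) for $L$, these two vertices lie between $z$ and $z'$.

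By Lemma~\ref{lem:ramsey}(ii), all non-root vertices of $F^j$ lie between $z$ and $z'$ as well. By the choice of $F$, two of them are joined by a queue edge. This edge is nested by $ab$, a contradiction. Hence some finite subgraph of $K^\omega$ has no $(2,1)$-layout.
\end{proof}

\section{One Stack and Two Queues}\label{sec:12}

In this section, all block layouts have one stack and $q\le2$ queues. By (B2), an ordinary block with at least two bundles is busy. By (B1), a wide bundle uses two queues. Hence neither of its blocks has another bundle that uses a queue on the same side, and all inner edges of both blocks are stack edges.

We call two blocks joined by a wide bundle \emph{wide neighbors}. A block has at most one wide neighbor on each side.

\subsection{Common Neighbors}

For distinct ordinary blocks $X$ and $Y$, let $\N(X,Y)$ be the set of ordinary blocks that are equal or adjacent to $X$, and also equal or adjacent to $Y$. Every non-root common neighbor of a vertex of $X$ and a vertex of $Y$ lies in one of these blocks.

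\begin{lemma}\label{lem:N}
Let $X\prec Y$ be ordinary blocks.
\begin{enumerate}
\item If $X$ and $Y$ have the same sign, then all blocks in $\N(X,Y)$ have this sign.
\item If $X$ and $Y$ are wide neighbors, then $\N(X,Y)=\{X,Y\}$.
\item If $X$ and $Y$ are both wide neighbors of a block $M$, then $\N(X,Y)=\{M\}$.
\item If $|\N(X,Y)|\ge4$, then $X$ and $Y$ are adjacent and have the same sign, and $\N(X,Y)=\{L,X,Y,R\}$ with $L\prec X\prec Y\prec R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a block of the other sign would have two bundles in the stack. For (ii) and (iii), note that every block is to the right of $X$ or to the left of $Y$. On these sides the wide bundles use both queues, so both statements follow from (i).

For (iv), suppose first that the signs of $X$ and $Y$ differ. Then every block in $\N(X,Y)$ is joined to $X$ or to $Y$ by a bundle in the stack, so there are at most two. Hence the signs are equal.

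Let $\ell$, $m$ and $r$ count the blocks of $\N(X,Y)$ before $X$, strictly between $X$ and $Y$, and after $Y$. Let $\varepsilon=1$ if $X$ and $Y$ are adjacent, and $\varepsilon=0$ otherwise. By (i) and (B3),
\[
\ell+m+\varepsilon\le2\qquad\text{and}\qquad m+r+\varepsilon\le2 .
\]
If $L'\prec L\prec X$ were two blocks of $\N(X,Y)$, then no two of the bundles $LX$, $LY$, $L'Y$ could share a queue. So $\ell\le1$, and likewise $r\le1$. Now $\ell+m+r+2\varepsilon\ge4$ forces $\varepsilon=\ell=r=1$ and $m=0$.
\end{proof}

\begin{lemma}\label{lem:wide}
Let $A$ and $A'$ be wide neighbors.
\begin{enumerate}
\item For any two vertices of $A$, all but finitely many of their common neighbors lie in wide neighbors of $A$.
\item Let $a\prec b\prec c\prec d$ be in $A$. If $a$ and $d$ have a common neighbor in $A'$, then $b$ and $c$ have at most three common neighbors in $A'$.
\item Let $x,y\in A$ be distinct, with common neighbors $s_1\prec s_2\prec s_3\prec s_4$ in $A'$. Then no vertex strictly between $s_2$ and $s_3$ has a neighbor in $A\setminus\{x,y\}$.
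\end{enumerate}
\end{lemma}

\begin{proof}
In (i), at most two common neighbors lie in $A$, by Observation~\ref{obs:stack}(i). At most one lies at the far end of each narrow bundle, by Observation~\ref{obs:narrow}.

For the other parts assume $A\prec A'$. We show that a violation gives a 3-rainbow in the bundle, which uses only two queues.

In (ii), let $w\in A'$ be adjacent to $a$ and $d$. Let $t_1\prec t_2\prec t_3$ be common neighbors of $b$ and $c$ in $A'\setminus\{w\}$. If $t_2\prec w$, take the edges $aw,bt_2,ct_1$. Otherwise take $bt_3,ct_2,dw$.

In (iii), let $x\prec y$, and let $rt$ be an edge with $r\in A\setminus\{x,y\}$ and $s_2\prec t\prec s_3$. If $r\prec x$, take $rt,xs_2,ys_1$. If $x\prec r\prec y$, take $xs_3,rt,ys_2$. If $y\prec r$, take $xs_4,ys_3,rt$.
\end{proof}

\subsection{Bipartite Planar Graphs}

We use an infinite version of the quadrangulations $G_d(w)$ of F\"orster et al.~\cite{FKMPR}. A \emph{frame} is a 4-cycle $(x,a,y,b)$ in which the opposite vertices $x,y$ are distinguished as a \emph{pair}. To \emph{expand} the frame, add new vertices $z_1,z_2,\dots$ and $z'_1,z'_2,\dots$, each adjacent to $x$ and $y$. These are the \emph{children} of the pair. With $z_0=a$ and $z'_0=b$, the new frames are
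\[
(z_i,x,z_{i+1},y)\quad\text{and}\quad(z'_i,x,z'_{i+1},y)\qquad\text{for } i\ge0 .
\]
We single out the disjoint pairs $\{z_{2i-1},z_{2i}\}$, $i\ge1$, as the \emph{child pairs} of $\{x,y\}$. Note that $\{a,z_1\}$ and $\{b,z'_1\}$ are pairs too.

The rooted graph $Q$ starts as one frame $(x,u,y,v)$, where $u,v$ are the roots. Every frame that ever appears is then expanded once.

A finite part of an expansion can be drawn inside its frame, with the children in the order $z_1,\dots,z_m,z'_m,\dots,z'_1$. Each new vertex is joined to two earlier vertices of the same color. So all finite subgraphs of $Q^\omega$ are planar, bipartite and 2-degenerate. In fact, each of them is a subgraph of $G_d(w)$ for large $d$ and $w$.

\thmOneTwo*

We first find a pair inside a busy block. For this we need only a subgraph $S$ of $Q$. It is induced by the roots, the initial pair, and all pairs reached from the initial pair by repeatedly taking child pairs. The \emph{pairs of $S$} are the initial pair and the pairs reached in this way.

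\begin{lemma}\label{lem:tight}
In every block layout of $S$, some pair of $S$ is contained in a busy block.
\end{lemma}

\begin{proof}
Suppose not. The vertices of the initial pair are adjacent to both roots, so their blocks are busy and therefore distinct. If a pair lies in two distinct busy blocks, then each child lies in one of them or in a block with at least two bundles. By induction, all ordinary blocks are busy and every pair occupies two distinct blocks. Call the set of these two blocks the \emph{type} of the pair.

\medskip\noindent\emph{Step 1: the two blocks of a pair are not wide neighbors.}
Suppose that $\{x,y\}$ is a pair with $x\in X$ and $y\in Y$ for wide neighbors $X\prec Y$. By Lemma~\ref{lem:N}(ii), all pairs descending from it have type $\{X,Y\}$. Choose three child pairs whose vertices $z_1\prec z_2\prec z_3$ in $X$ are on the same side of $x$ and are joined to $y$ in the same queue.

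Let $S'$ be the graph induced by the second of these pairs and its descendants. Its vertices in $X$ induce a connected graph of inner edges, which are stack edges. By Observation~\ref{obs:stack}(ii), they all lie between $z_1$ and $z_3$.

So every edge of $S'$ between $X$ and $Y$ is nested by $z_1y$ or nests $z_3y$. All these edges are therefore in the other queue. But they contain a spider with center $z_2$, contrary to Observation~\ref{obs:narrow}.

\medskip\noindent\emph{Step 2: the types in successive generations.}
The descendants of a pair within four generations occupy finitely many blocks. Applying the pigeonhole principle from the last generation upwards, we can select pairs in generations $0,\dots,4$ with two properties. Every selected pair of generation $i<4$ has infinitely many selected child pairs, and all selected pairs of generation $i$ have the same type $\tau_i$. For $i=1,2,3$, both $\tau_{i-1}$ and $\tau_{i+1}$ are subsets of $\N(\tau_i)$.

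We claim that $\tau_{i-1}$ and $\tau_{i+1}$ are disjoint. Suppose that they share a block $X$. For every block $Z\ne X$ of $\tau_i$, the bundle $XZ$ contains a spider whose center is in generation $i-1$, so this bundle is wide. If $X\in\tau_i$, this contradicts Step~1. Otherwise Lemma~\ref{lem:N}(iii) gives $\N(\tau_i)=\{X\}$, although $\tau_{i-1}$ has two blocks.

Thus Lemma~\ref{lem:N}(iv) applies to $\tau_1$, $\tau_2$ and $\tau_3$. Write $\tau_2=\{Z,Z'\}$ and $\tau_1\cup\tau_3=\{L,Z,Z',R\}$ with $L\prec Z\prec Z'\prec R$. These blocks all have the same sign.

Consider the one of $\tau_1,\tau_3$ that contains $L$. It is not $\{L,Z'\}$, because $Z\in\N(L,Z')$ lies between these blocks. It is not $\{L,R\}$, because $L$ would then have three bundles in queues on its right. So it is $\{L,Z\}$. After reversing the order if necessary, we have
\[
\tau_1=\{L,Z\},\qquad \tau_2=\{Z,Z'\},\qquad \tau_3=\{Z',R\}.
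\]

\medskip\noindent\emph{Step 3: a crossing in the stack.}
By (B3) at $Z$ and at $R$, the bundles $ZZ'$, $ZR$ and $Z'R$ each use a single queue. The bundles $LZ'$ and $ZZ'$ use different queues, so the inner edges of $Z'$ are stack edges.

Take a selected pair of generation 1, and let $y$ be its vertex in $Z$. Choose two of its selected child pairs $\{a_j,b_j\}$, $j=1,2$, with $a_j\in Z$ and $b_j\in Z'$, such that $a_1\prec a_2$ are on the same side of $y$. Let $\{c_j,d_j\}$ be a selected child pair of $\{a_j,b_j\}$, with $c_j\in Z'$ and $d_j\in R$.

No two edges of one of the three bundles nest. So $a_1\prec a_2$ gives $c_1\prec c_2$ and $d_1\prec d_2$, and the latter gives $b_1\prec b_2$. Now compare the edges $yb_i$ with the edges $a_jc_j$. If $y\prec a_1$, then $b_1\prec b_2\prec c_1\prec c_2$. Otherwise $c_1\prec c_2\prec b_1\prec b_2$. In both cases the stack edges $b_1c_1$ and $b_2c_2$ cross.
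\end{proof}

It follows that $S^\omega$ has no $(1,1)$-layout. Indeed, for $q=1$ there are no wide bundles, and all inner edges of a busy block are stack edges. By Observations~\ref{obs:stack} and~\ref{obs:narrow}, a pair in such a block could have only finitely many children.

For the rest of this subsection, suppose that $Q^\omega$ has a $(1,2)$-layout, and fix a $(1,2)$-block layout of $Q$.

\begin{claim}\label{cl:split}
Let $A$ be a block with two wide neighbors $A^-$ and $A^+$.
\begin{enumerate}
\item If $a,d\in A$ have a common neighbor in $A^-$ and one in $A^+$, then no pair lies strictly between $a$ and $d$.
\item No pair has one vertex in $A^-$ and the other in $A^+$.
\end{enumerate}
\end{claim}

\begin{proof}
A pair as in (i) would have only finitely many children, by Lemma~\ref{lem:wide}(i) and (ii). A pair as in (ii) would have all its children in $A$, by Lemma~\ref{lem:N}(iii). One of its child pairs would then lie strictly between two of its other children, contrary to (i).
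\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:12}]
By Lemma~\ref{lem:tight}, some busy block $A_0$ contains a pair. If every pair in $A_0$ had only finitely many children outside $A_0$, then $A_0$ would contain a copy of $S^\omega$ with a $(1,1)$-layout. So some pair $P_0\subseteq A_0$ has infinitely many children in one other block. By Observation~\ref{obs:narrow}, $A_0$ has a wide neighbor.

By Lemma~\ref{lem:wide}(i) and Claim~\ref{cl:split}(ii), infinitely many child pairs of $P_0$ lie in a single wide neighbor $A_1$ of $A_0$. Call a child pair \emph{central} if it lies in one block and, within this block, is both preceded and followed by at least two further children of its parent pair. At most four of the child pairs of a given pair in a given block are not central.

Let $P_1=\{x,y\}$ be a central child pair of $P_0$ in $A_1$. By Lemma~\ref{lem:wide}(ii), it has finitely many children in $A_0$. By Lemma~\ref{lem:wide}(i), $A_1$ has a second wide neighbor $A_2$, which contains all but finitely many children of $P_1$.

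Let $P_2=\{z,z'\}$ be a central child pair of $P_1$ in $A_2$. In the same way, $A_2$ has a second wide neighbor $A_3$, which contains all but finitely many children of $P_2$. As $P_2$ is central, Lemma~\ref{lem:wide}(iii) gives:
\begin{equation}\label{eq:shield}
\text{$z$, $z'$ and the vertices between them have no neighbors in $A_1\setminus\{x,y\}$.}
\end{equation}

The frame of $P_2$ is $(z,x,z',y)$. So $P_2$ has distinct children $t$ and $t'$ such that $\{x,t\}$ and $\{y,t'\}$ are pairs. Neither child is in $A_1$, by~\eqref{eq:shield}. Neither is in $A_3$, by Claim~\ref{cl:split}(ii). All queue edges with an end in $A_2$ lead to $A_1$ or $A_3$, so the four edges from $t,t'$ to $z,z'$ are in the stack. By Observation~\ref{obs:stack}(i), we may assume that $t$ lies between $z$ and $z'$. In particular, $t\in A_2$.

By Lemma~\ref{lem:N}(ii), the children of $\{x,t\}$ lie in $A_1\cup A_2$. By~\eqref{eq:shield} applied to $t$, they all lie in $A_2$. So they are joined to $t$ by stack edges, and Observation~\ref{obs:stack}(i) places them strictly between $z$ and $z'$.

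Thus a pair lies strictly between $z$ and $z'$. But $z$ and $z'$ have common neighbors in both $A_1$ and $A_3$, which contradicts Claim~\ref{cl:split}(i). Hence some finite subgraph of $Q^\omega$ has no $(1,2)$-layout.
\end{proof}

\thmMain*

\begin{proof}
Every planar graph has a $(4,0)$-layout~\cite{Y89}. There are planar graphs with no $(3,0)$-layout~\cite{BKKPRU,Y20}, with no $(0,3)$-layout~\cite{ABGKP20}, with no $(2,1)$-layout (Theorem~\ref{thm:21}), and with no $(1,2)$-layout (Theorem~\ref{thm:12}). Their disjoint union is planar and has no layout with at most three pages.
\end{proof}

\subsection{2-Trees}

A \emph{2-tree} is built from an edge by repeatedly adding a \emph{child} of an existing edge, that is, a new vertex adjacent to both of its ends. Let $T$ be the rooted graph obtained from one common neighbor of the roots by giving every edge, old or new, infinitely many children. Every finite subgraph of $T^\omega$ is contained in a 2-tree.

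\thmTrees*

\begin{proof}
All 2-trees have 2-stack layouts and 3-queue layouts~\cite{RV}. For the converse, we show by induction on $q\le2$ that $T^\omega$ has no $(1,q)$-layout. The case $q=0$ is Observation~\ref{obs:stack}(i). For $q\in\{1,2\}$, suppose that $T$ has a $(1,q)$-block layout.

\medskip\noindent\emph{Step 1: there is no wide bundle.}
Let $X$ and $Y$ be wide neighbors. We claim the following for all $i,j\ge0$ and every edge $xy$ with $x\in X$ and $y\in Y$. The graph formed by $xy$ and its descendants contains a complete ternary tree of height $i$ in $X$ rooted at $x$, or one of height $j$ in $Y$ rooted at $y$.

This is trivial if $i=0$ or $j=0$, and we use induction on $i+j$. By Lemma~\ref{lem:N}(ii) and symmetry, we may assume that three children $z_1,z_2,z_3$ of $xy$ lie in $X$. Apply the claim for $(i-1,j)$ to the three edges $z_ky$. Either we obtain the tree at $y$, or we obtain disjoint trees at $z_1,z_2,z_3$, which together give the tree at $x$.

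So one of the blocks, say $X$, contains a complete ternary tree of height 3. Its edges are stack edges, and we find a 3-rainbow among such edges as follows. The same induction works with five children in place of three, so we may assume that every non-leaf vertex of the tree has five children. Three children of the root lie on one side of it. By Observation~\ref{obs:stack}(ii), the edge to the farthest of the three nests the entire subtree of the middle one. Repeating this in that subtree gives a 3-rainbow.

By Lemma~\ref{lem:wide}(i), each edge of the rainbow has infinitely many children in a wide neighbor of $X$. For two of the three edges this is the same block, contrary to Lemma~\ref{lem:wide}(ii).

\medskip\noindent\emph{Step 2: there is no inner edge.}
By Step~1 and Observation~\ref{obs:narrow}, all but finitely many children of an inner edge lie in its block. So a block with an inner edge contains a copy of $T^\omega$. By the induction hypothesis on $q$, such a block is not busy.

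On the other hand, all ordinary blocks are busy. The first common neighbor of the roots lies in a block with two bundles. Inductively, every later vertex is a child of an edge whose ends lie in two distinct blocks, each a root or busy. Its own block is one of these or has two bundles, so it is busy.

\medskip\noindent\emph{Step 3: a spider.}
A triangle that avoids the roots now occupies three blocks $A\prec B\prec C$. Two of them have the same sign, so all three do, by Lemma~\ref{lem:N}(i). By (B3), $q=2$, and the bundles between these blocks use all queues to the right of $A$ and to the left of $C$. Hence:
\begin{equation}\label{eq:middle}
\text{every child of an edge between the two outer blocks lies in the middle block.}
\end{equation}

Take an edge $ac$ with $a\in A$ and $c\in C$. Its children $b_1,b_2,\dots$ lie in $B$. Choose a child $y_j$ of each edge $ab_j$. It lies in $C$ or to the left of $A$. At most two of the $y_j$ lie in $C$, as otherwise the paths $c,b_j,y_j$ form a spider in the bundle $BC$.

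So infinitely many $y_j$ lie in one block $A'\prec A$. Applying~\eqref{eq:middle} to $A'\prec A\prec B$, we see that for these $j$ the edge $y_jb_j$ has a child $t_j$ in $A$. The paths $a,b_j,t_j$ form a spider in the bundle $AB$, which contradicts Step~1.
\end{proof}

\section{Open Questions}\label{sec:open}

We have determined how many pages planar graphs need, but not all the combinations of stacks and queues that suffice.
\begin{itemize}
\item Is there a mixed combination with four pages that works for all planar graphs? The candidates are $(3,1)$, $(2,2)$ and $(1,3)$.
\item Do one stack and three queues suffice for all bipartite planar graphs? A positive answer would settle the question of F\"orster et al.~\cite{FKMPR} on layouts with one stack.
\item Can block layouts show that some bipartite planar graph needs four queues? Our count in Lemma~\ref{lem:N}(iv) is specific to two queues.
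\item Our arguments do not estimate the size of the counterexamples. How small can a planar graph without a 2-stack 1-queue layout be?
\end{itemize}

\end{document}
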